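\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp weighted estimates by integration by parts]
{Sharp weighted estimates for classical singular integrals by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp $A_p$ bound and of the two-weight
bump theorem of Cruz-Uribe, Martell and P\'erez for the Hilbert
transform, the Riesz transforms and the Beurling--Ahlfors operator,
for all $1<p<\infty$. We extend functions to the upper half-space by
the kernel $y^{n+2}(|x|^2+y^2)^{-n-1}$, prove an elementary pointwise
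inequality for the extensions, and integrate by parts. The proof uses
no dyadic cubes, stopping times or extrapolation, and no weak $(1,1)$
inequality for the singular integral.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a singular integral is how its norm on a
weighted space depends on the weight. A weight is a non-negative,
locally integrable function on $\R^n$. Write
$\avg{f}_Q=|Q|^{-1}\int_Q f\,dx$, where $Q$ is always an open cube with
sides parallel to the axes. For one weight and $1<p<\infty$ the
relevant class is $A_p$, defined by
\[
[w]_{A_p}=\sup_Q\,\avg{w}_Q\avg{w^{1-p'}}_Q^{p-1}<\infty .
\]
The search for the optimal power of $[w]_{A_p}$ in norm inequalities
began with Buckley~\cite{Buc}. For two weights the analogous condition
is too weak, and one strengthens it by using Orlicz averages, or
``bumps.''

Cruz-Uribe, Martell and P\'erez~\cite{CMP} treated both problems by one
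dyadic method. Here we prove their two main theorems on singular
integrals, \cite[Theorems~1.1 and~1.3]{CMP}, by a calculus argument.

\subsection*{Singular integrals}
Throughout, $T$ is the Hilbert transform, a Riesz transform on $\R^n$,
or the Beurling--Ahlfors operator.

\begin{theorem}\label{thm:one}
If $1<p<\infty$ and $w\in A_p$, then
\[
\|Tf\|_{L^p(w)}\le C_{n,p}\,
[w]_{A_p}^{\max\left(1,\frac1{p-1}\right)}\|f\|_{L^p(w)} .
\]
\end{theorem}

This is due to Petermichl and Volberg~\cite{PV} and
Petermichl~\cite{Pet07,Pet08}, who used Bellman functions. Other proofs,
based on Haar shifts, were given by Lacey, Petermichl and
Reguera~\cite{LPR} and in~\cite{CMP}; the latter relies on Lerner's local
mean oscillation formula~\cite{Ler10}. Hyt\"onen~\cite{Hyt} extended the
result to all Calder\'on--Zygmund operators.

For the second theorem, let $A:[0,\infty)\to[0,\infty)$ be a Young
function: continuous, convex and increasing, with $A(0)=0$ and
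$A(t)/t\to\infty$ as $t\to\infty$. Set
\[
\|f\|_{A,Q}=\inf\{\lambda>0:\avg{A(|f|/\lambda)}_Q\le1\},
\qquad
\bar A(t)=\sup_{s>0}\,(st-A(s)).
\]
We write $A\in B_p$ if $\int_1^\infty A(t)\,t^{-p-1}\,dt<\infty$.

\begin{theorem}\label{thm:two}
Let $1<p<\infty$, and let $A$, $B$ be Young functions with
$\bar A\in B_{p'}$ and $\bar B\in B_p$. If the weights $u$, $v$ satisfy
\[
K=\sup_Q\|u^{1/p}\|_{A,Q}\,\|v^{-1/p}\|_{B,Q}<\infty,
\]
then $\|Tf\|_{L^p(u)}\le C_{n,p,A,B}\,K\,\|f\|_{L^p(v)}$.
\end{theorem}

In this generality Theorem~\ref{thm:two} first appeared in~\cite{CMP}.
Lerner~\cite{Ler13} later proved both theorems for all
Calder\'on--Zygmund operators by sparse domination.

\subsection*{A bilinear estimate}
Both results follow quickly from an unweighted inequality involving the
bilinear maximal function of~\cite{LOPTT},
\[
\cM(f,g)(x)=\sup_{Q\ni x}\,\avg{|f|}_Q\avg{|g|}_Q .
\]

\begin{theorem}\label{thm:bil}
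For all $f,g\in L^2(\R^n)$,
\[
\Big|\int_{\R^n}Tf\cdot g\,dx\Big|\le C_n\int_{\R^n}\cM(f,g)\,dx .
\]
\end{theorem}

The statement is known: Culiuc, Di Plinio and Ou~\cite{CDO} showed that
such an inequality is equivalent to domination by sparse forms. Our
contribution is its proof.

Sparse domination was simplified by Lacey~\cite{Lac} and
Lerner~\cite{Ler16}, and the simplest proof we know is that of Lerner
and Ombrosi~\cite{LO}; see also the recent account in~\cite{Ler26}. It
starts from the weak $(1,1)$ inequality for $T$, whose usual proof needs
a Calder\'on--Zygmund decomposition. It then decomposes an exceptional
set, estimates the non-local part of $T$ on each stopping cube, iterates,
and assembles the local estimates. It covers many more operators than
our proof, but the same steps are needed when it is specialized to the
three considered here.

We use none of these steps. Let $F$, $G$ be extensions of $f,g\ge0$ to
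the upper half-space that solve an elliptic equation $LF=LG=0$. By
Plancherel's theorem it is enough to bound
$\iint|\nabla F||\nabla G|\,y\,dx\,dy$. The extension $H$ of
$C\cM(f,g)^{1/2}$ satisfies $FG\le H^2$, and this alone implies
\[
|\nabla F||\nabla G|\le L\big(21H^2-8(FG)^{1/4}H^{3/2}\big).
\]
One integration by parts finishes the proof.

\begin{remark}
Bounding a product of gradients by applying a differential operator to
a special function is the Bellman function scheme. The closest earlier
uses are by Petermichl and Volberg~\cite{PV}, with heat extensions, and
by Petermichl and Wittwer~\cite{PW} and Domelevo, Petermichl and
Wittwer~\cite{DPW}, with harmonic extensions. Their functions have six
variables, the weights among them, and \cite{PW,DPW} give bounds in
terms of the Poisson $A_2$ characteristic, which is not comparable to
$[w]_{A_2}$. Concave powers of a product are also a familiar device in
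that method; see~\cite{NTV99}. Our equation belongs to Weinstein's
potential theory~\cite{Wei}, and our kernel is given by the formula of
Caffarelli and Silvestre~\cite{CS} with a larger parameter. What we add
is the majorant $H$, which removes the weights from the computation,
and the observation that this kernel decays fast enough to supply it.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} contains two standard maximal inequalities,
which are needed only for the passage to weights. We introduce the
extension in Section~\ref{sec:ext} and prove Theorem~\ref{thm:bil} in
Section~\ref{sec:key}. Theorems~\ref{thm:one} and~\ref{thm:two} are
deduced in Section~\ref{sec:main}. Beyond basic measure theory we assume
only Plancherel's theorem, the Vitali covering lemma and Marcinkiewicz
interpolation.

\section{Preliminary results}\label{sec:prelim}

The first lemma concerns a maximal operator used by Nazarov, Treil and
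Volberg~\cite{NTV98}. For a weight $\mu$ that is positive almost
everywhere, write $\mu(E)=\int_E\mu\,dx$ and
\[
N_\mu f(x)=\sup_{Q\ni x}\frac1{\mu(3Q)}\int_Q|f|\,\mu\,dz .
\]

\begin{lemma}\label{lem:N}
The operator $N_\mu$ is of weak type $(1,1)$ with respect to $\mu$ and
is bounded on $L^p(\mu)$ for $1<p<\infty$, with constants independent
of $\mu$.
\end{lemma}

\begin{proof}
A compact set $E\subset\{N_\mu f>\lambda\}$ is covered by finitely many
cubes with $\lambda\mu(3Q)<\int_Q|f|\mu$. By the Vitali lemma, $E$ is
covered by the triples of a disjoint subfamily, so
$\lambda\mu(E)\le\|f\|_{L^1(\mu)}$. This gives the weak type bound. Now
interpolate with $N_\mu f\le\|f\|_\infty$.
\end{proof}

The case $\mu=1$ gives the usual bounds for the Hardy--Littlewood
maximal operator $M=3^nN_1$. The second lemma and its proof are due to
P\'erez~\cite{Per}.

\begin{lemma}\label{lem:orlicz}
If $1<p<\infty$ and $A\in B_p$, then
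$M_Af(x)=\sup_{Q\ni x}\|f\|_{A,Q}$ is bounded on $L^p(\R^n)$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $A(c)\le1/2$. If $\|f\|_{A,Q}>\lambda$, then the
average of $A(|f|/\lambda)\chi_{\{|f|>c\lambda\}}$ over $Q$ exceeds
$1/2$. The weak type of $M$ gives
\[
|\{M_Af>\lambda\}|\le C_n\int_{\{|f|>c\lambda\}}A(|f|/\lambda)\,dx .
\]
Integrating against $p\lambda^{p-1}d\lambda$ and substituting
$t=|f(x)|/\lambda$, we get
$\|M_Af\|_p^p\le C_n\,p\,\|f\|_p^p\int_c^\infty A(t)\,t^{-p-1}\,dt$.
\end{proof}

\section{The extension to the half-space}\label{sec:ext}

In this section and the next, $(x,y)\in\R^n\times(0,\infty)$. The
operators $\nabla$, $\Delta$ and $\partial^\kappa$ act in all $n+1$
variables, $\iint$ denotes integration over the half-space, and $C$
depends only on $n$. Define
\[
P_y(x)=\frac{y^{n+2}}{(|x|^2+y^2)^{n+1}}=y^{-n}P_1(x/y),
\qquad
L=\Delta-\frac{n+1}{y}\,\partial_y .
\]
Then $P_y(x)$ is annihilated by $L$. Indeed, with $\rho=|x|^2+y^2$,
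\begin{gather*}
L(y^{n+2})=0,\qquad L(\rho^{-n-1})=4(n+1)(n+2)\rho^{-n-2},\\
2\nabla(y^{n+2})\cdot\nabla(\rho^{-n-1})
=-4(n+1)(n+2)\,y^{n+2}\rho^{-n-2},
\end{gather*}
and the terms in the product rule cancel. Since $\rho^{1/2}\ge y$, we
also have $|\partial^\kappa P_y(x)|\le Cy^{-|\kappa|}P_y(x)$ for
$|\kappa|\le2$.

The \emph{extension} of $f\in L^2(\R^n)$ is the smooth function
$F(x,y)=P_y*f(x)$. If $f\ge0$ and $f\not\equiv0$, differentiation under
the integral sign gives
\begin{equation}\label{eq:ext}
F>0,\qquad LF=0,\qquad
|\partial^\kappa F|\le Cy^{-|\kappa|}F\quad(|\kappa|\le2).
\end{equation}
In the next two lemmas $f,g\in L^2$ are non-negative and $F$, $G$ are
their extensions.

\begin{lemma}\label{lem:rep}
We have
\[
\Big|\int_{\R^n}Tf\cdot g\,dx\Big|
\le C\iint|\nabla F||\nabla G|\,y\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The Riesz transform $R_j$
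has multiplier $-i\xi_j/|\xi|$. For $n=1$ it is the Hilbert transform,
and for $n=2$ the Beurling--Ahlfors operator is $R_2^2-R_1^2+2iR_1R_2$.
So it suffices to consider $R_j$ and $R_jR_k$.

Write $\widehat{P_1}(\xi)=\phi(|\xi|)$, where $\phi$ is real and not
identically zero. The functions $P_1$, $x_jP_1$ and all their
derivatives are integrable, so $\phi$ is $C^1$ and $\phi$, $\phi'$
decrease rapidly. The Fourier transforms in $x$ of $\partial_{x_j}F$ and
$\partial_yF$ are
\[
i\xi_j\,\phi(y|\xi|)\hat f(\xi)
\qquad\text{and}\qquad
|\xi|\,\phi'(y|\xi|)\hat f(\xi),
\]
and likewise for $G$. Apply Plancherel's theorem in $x$ and substitute
$t=y|\xi|$. This shows first that $\nabla F,\nabla G\in L^2(y\,dx\,dy)$,
which justifies the use of Fubini's theorem, and then that
\begin{align*}
\iint\partial_{x_j}F\,\partial_yG\;y\,dx\,dy
&=-\Big(\int_0^\infty t\phi\phi'\,dt\Big)\int_{\R^n}R_jf\cdot g\,dx,\\
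\iint\partial_{x_j}F\,\partial_{x_k}G\;y\,dx\,dy
&=-\Big(\int_0^\infty t\phi^2\,dt\Big)\int_{\R^n}R_jR_kf\cdot g\,dx .
\end{align*}
Neither constant vanishes, since
$\int_0^\infty t\phi\phi'\,dt=-\frac12\int_0^\infty\phi^2\,dt$.
\end{proof}

\begin{lemma}\label{lem:maj}
At every point of the half-space,
\[
(FG)^{1/2}\le C\,P_y*\big(\cM(f,g)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Fix $(x,y)$. For $k\ge0$ let $Q_k$ be the cube with center $x$ and side
length $2^{k+1}y$. Given $z,z'\in\R^n$, take the least $k$ such that
$z,z'\in Q_k$. If $k\ge1$, one of the two points is at distance at least
$2^{k-1}y$ from $x$. Since $P_y\le y^{-n}$ everywhere, in all cases
\[
P_y(x-z)P_y(x-z')\le C\,y^{-2n}2^{-(2n+2)k}\le C\,4^{-k}|Q_k|^{-2}.
\]
Multiply by $f(z)g(z')$ and integrate in $z$ and $z'$:
\begin{equation}\label{eq:series}
F(x,y)G(x,y)\le C\sum_{k\ge0}4^{-k}\avg{f}_{Q_k}\avg{g}_{Q_k}
\le C\inf_{Q_0}\cM(f,g).
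\end{equation}
Now take square roots and use that $P_y(x-z)\ge(C|Q_0|)^{-1}$ for
$z\in Q_0$.
\end{proof}

\begin{remark}
These two lemmas explain the choice of kernel. With the ordinary Poisson
kernel, the factor $4^{-k}$ in \eqref{eq:series} would become
$2^{(n-1)k}$. The heat kernel decays fast enough, but for it the
computation in the next section controls only the derivatives in $x$,
and we used $\partial_y$ to represent $R_j$.
\end{remark}

\section{The bilinear estimate}\label{sec:key}

The following pointwise inequality takes the place of the stopping time
argument.

\begin{lemma}\label{lem:key}
Let $F$, $G$, $H$ be positive smooth functions with $LF=LG=LH=0$ and
$FG\le H^2$. Set $\Phi=(FG)^{1/4}H^{3/2}$. Then
\[
|\nabla F||\nabla G|\le L(21H^2-8\Phi).
\]
\end{lemma}

\begin{proof}
Let $a=\nabla F/F$, $b=\nabla G/G$ and $c=\nabla H/H$. By the chain rule
$L\log F=-|a|^2$, and similarly for $G$ and $H$. Hence
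\begin{align*}
\frac{L\Phi}{\Phi}=|\nabla\log\Phi|^2+L\log\Phi
&=\frac{|a+b+6c|^2}{16}-\frac{|a|^2+|b|^2+6|c|^2}{4}\\
&\le\frac{84|c|^2-|a|^2-|b|^2}{16},
\end{align*}
because $|a+b+6c|^2\le3(|a|^2+|b|^2+36|c|^2)$. The hypothesis gives
$FG\le\Phi\le H^2$, so
\[
|\nabla F||\nabla G|\le\Phi\,\frac{|a|^2+|b|^2}{2}
\le42\,\Phi|c|^2-8L\Phi\le42|\nabla H|^2-8L\Phi .
\]
Finally, $L(H^2)=2|\nabla H|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
Splitting the real and imaginary parts of $f$ and $g$ into positive and
negative parts, we may assume that $f,g\ge0$. We may also assume that
neither is zero and that $\cM(f,g)\in L^1$. Let
$h=C\cM(f,g)^{1/2}\in L^2$, with $C$ as in Lemma~\ref{lem:maj}, and let
$F$, $G$, $H$ be the extensions of $f$, $g$, $h$. Then $FG\le H^2$, so
Lemma~\ref{lem:key} gives
\[
|\nabla F||\nabla G|\le L\Psi,\qquad\text{where }\Psi=21H^2-8\Phi .
\]
The derivative bounds in \eqref{eq:ext} pass to products of powers of
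$F$, $G$ and $H$. Since $\Phi\le H^2$, and by Young's convolution
inequality,
\begin{equation}\label{eq:size}
|\partial^\kappa\Psi|\le Cy^{-|\kappa|}H^2\quad(|\kappa|\le2),
\qquad
\int_{\R^n}H(x,y)^2\,dx\le C\|h\|_2^2 .
\end{equation}
Now integrate the identity
\[
yL\Psi=y\Delta_x\Psi+\partial_y\big(y\,\partial_y\Psi-(n+2)\Psi\big)
\]
over the strip $\epsilon<y<1/\epsilon$. By \eqref{eq:size} every term is
integrable there. The first term on the right contributes nothing, since
for fixed $y$ both $\nabla_x\Psi$ and its first derivatives are in
$L^1(\R^n)$. Using \eqref{eq:size} once more,
\begin{align*}
\int_\epsilon^{1/\epsilon}\!\!\int_{\R^n}|\nabla F||\nabla G|\,y\,dx\,dy
&\le\Big[\int_{\R^n}\big(y\,\partial_y\Psi-(n+2)\Psi\big)\,dx
\Big]_{y=\epsilon}^{y=1/\epsilon}\\
&\le C\|h\|_2^2\le C\int_{\R^n}\cM(f,g)\,dx .
\end{align*}
Let $\epsilon\to0$ and apply Lemma~\ref{lem:rep}.
\end{proof}

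\section{Singular integrals}\label{sec:main}

By density it suffices to prove Theorems~\ref{thm:one}
and~\ref{thm:two} for bounded $f$ of compact support. For any weight
$u$, duality and Theorem~\ref{thm:bil} give
\begin{equation}\label{eq:dual}
\|Tf\|_{L^p(u)}\le C_n\sup_{\|\psi\|_{p'}\le1}
\int_{\R^n}\cM(f,u^{1/p}\psi)\,dx .
\end{equation}
Indeed, by monotone convergence the $L^p$ norm of $u^{1/p}Tf$ can be
computed by testing only against those $\psi$ for which $u^{1/p}\psi$ is
bounded with compact support, and hence in $L^2$.

It remains to estimate $\cM$. The use of weighted and Orlicz maximal
functions below follows~\cite[Section~5]{CMP}. That extrapolation can be
avoided was shown for sparse operators by Moen~\cite{Moe}, and
inequality \eqref{eq:Mw} is a special case of a theorem of Li, Moen and
Sun~\cite{LMS}. We prove it directly.

\subsection*{One weight: proof of Theorem~\ref{thm:one}}
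Let $\sigma=w^{1-p'}$. Since
$\|w^{1/p}\psi\|_{L^{p'}(\sigma)}=\|\psi\|_{p'}$, by \eqref{eq:dual} it
is enough to show that
\begin{equation}\label{eq:Mw}
\int_{\R^n}\cM(f,g)\,dx\le C_{n,p}\,
[w]_{A_p}^{\max\left(1,\frac1{p-1}\right)}
\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}
\end{equation}
for all $f\in L^p(w)$ and $g\in L^{p'}(\sigma)$. As
$[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, this statement is unchanged when
$(f,p,w)$ and $(g,p',\sigma)$ are interchanged. So we may assume that
$p\ge2$.

Put $f_1=N_\sigma(f/\sigma)$ and $g_1=N_w(g/w)$. By Lemma~\ref{lem:N},
\begin{equation}\label{eq:f1}
\|f_1\|_{L^p(\sigma)}\le C_p\|f\|_{L^p(w)},\qquad
\|g_1\|_{L^{p'}(w)}\le C_p\|g\|_{L^{p'}(\sigma)} .
\end{equation}
For every cube $Q$, the definitions of $f_1$ and $g_1$ give
\[
\avg{|f|}_Q\avg{|g|}_Q\le9^n\avg{\sigma}_{3Q}\avg{w}_{3Q}\,\inf_Qf_1g_1 .
\]
(For $p=2$ this says that $\cM(f,g)\le9^n[w]_{A_2}f_1g_1$, and the
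Cauchy--Schwarz inequality ends the proof.) By the $A_p$ condition, the
inequality $2-p\le0$, and Jensen's inequality,
\begin{align*}
\avg{\sigma}_{3Q}\avg{w}_{3Q}\le[w]_{A_p}\avg{\sigma}_{3Q}^{2-p}
&\le3^{n(p-2)}[w]_{A_p}\avg{\sigma}_Q^{2-p}\\
&\le3^{n(p-2)}[w]_{A_p}\avg{\sigma^{1-p/2}}_Q^2 .
\end{align*}
Therefore
\[
\cM(f,g)\le3^{np}[w]_{A_p}\,M\big((f_1g_1\sigma^{2-p})^{1/2}\big)^2 .
\]
Since $M$ is bounded on $L^2$ and $\sigma^{2-p}=\sigma^{1/p}w^{1/p'}$,
\[
\int_{\R^n}\cM(f,g)\,dx\le C_{n,p}\,[w]_{A_p}
\int_{\R^n}f_1\sigma^{1/p}\cdot g_1w^{1/p'}\,dx .
\]
H\"older's inequality and \eqref{eq:f1} now give \eqref{eq:Mw}. \qed

\subsection*{Two weights: proof of Theorem~\ref{thm:two}}
We may assume that $v>0$ almost everywhere, since otherwise $K<\infty$
forces $u=0$. The inequality $st\le A(s)+\bar A(t)$ implies
$\avg{|f_1f_2|}_Q\le2\|f_1\|_{A,Q}\|f_2\|_{\bar A,Q}$ for any functions
$f_1$, $f_2$, and the same holds with $B$ in place of $A$. Applied to the
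products $v^{-1/p}\cdot fv^{1/p}$ and $u^{1/p}\cdot\psi$, this yields
\[
\cM(f,u^{1/p}\psi)\le4K\,M_{\bar B}(fv^{1/p})\,M_{\bar A}\psi .
\]
By H\"older's inequality and Lemma~\ref{lem:orlicz}, the integral of the
right-hand side is at most $C_{n,p,A,B}\,K\|f\|_{L^p(v)}\|\psi\|_{p'}$.
The theorem follows from \eqref{eq:dual}. \qed

\subsection*{Other operators}
The operator $T$ enters only through Lemma~\ref{lem:rep}, so all three
theorems also hold for $R_jR_k$ in every dimension. That lemma depends on
the form of the multiplier. We make no claim here about general
Calder\'on--Zygmund operators, or about the separate theorems
of~\cite{CMP} on maximal truncations, dyadic operators and the
vector-valued maximal operator.

\end{document}
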